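# Uniform Approximation for High Repetitions of Period-Quadrupling Bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform approximation of Sieber and Schomerus for generic period-quadrupling bifurcations was derived for a fixed repetition number $l$. We prove that for quantum maps it holds for all $l\ll1/\hbar$. Its relative error is of order $l\hbar$, and this order is sharp for every generic bifurcation. We then obtain corrections in powers of $l\hbar$ which restore a relative error of order $\hbar$ for all $l\le\hbar^{-1+\delta}$, with any $\delta>0$. They depend only on three normal-form constants and on the scaled distance to the bifurcation. The first correction is given in closed form.

## 1 Introduction

Periodic-orbit theory expresses a quantum spectrum as a sum over classical periodic orbits and their repetitions [1]. In a mixed phase space the terms of this sum diverge at bifurcations, and the bifurcating orbits must be given a joint contribution. Ozorio de Almeida and Hannay [2] found this contribution close to the bifurcation. Uniform approximations, which also reproduce the isolated orbits far from it, were obtained in [3,4] and, for period quadrupling, by Sieber and Schomerus [5]. Later work covers codimension two [6], bifurcations of ghost orbits [7], pitchfork sequences [8] and bridge orbits [9].

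These approximations are derived for a fixed repetition number $l$. Finer spectral resolution, however, requires values of $l$ that grow as $\hbar\to0$. The authors of [5] cautioned that their formula should fail at large $l$, where other bifurcations intervene. To our knowledge, neither the point of failure nor a remedy has been established.

Related results concern other situations. Corrections in $\hbar$ are known for isolated orbits [10], where they can be read off from the quantum Birkhoff normal form [11,12]. Trace formulas for times of order $|\log\hbar|$ have been proved for hyperbolic dynamics [13,14]. Resonant quantum normal forms give eigenvalues near the bottom of a well [15,16], but no joint contribution in terms of orbit data.

In this article we follow a period-quadrupling bifurcation up to the Heisenberg time, $l\sim1/\hbar$. The main observation is that, after a change of scale, $l$ repetitions form a problem of fixed duration with Planck's constant $l\hbar$. The Hamiltonian of this problem has a limit as $l\to\infty$. We map the resulting trace integral onto the normal form, as in [5,17], and control every step uniformly in $l$. For this we use two standard devices of singularity theory: division by the gradient of the normal form, and critical values as coordinates on an unfolding [18,19].

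Section 2 states the result and section 3 discusses its limits of validity. The proof is in appendix A, and the first correction is computed in appendix B.

## 2 The uniform approximation

Let $F$ be the Floquet operator of a Weyl-quantized Hamiltonian $H(z,t)$, $z=(q,p)\in\mathbb R^2$, which depends on a parameter. It has period one in $t$ and is piecewise continuous in $t$, so that kicked systems are included. We make two assumptions on $H$.

(i) Its $z$-derivatives of order two and higher are bounded, uniformly in $t$ and the parameter.

(ii) It has a central orbit of period one whose multipliers pass through $\pm i$ with nonzero speed. Near this orbit $H$ is holomorphic and bounded in $z$ and the parameter, uniformly in $t$.

As parameter we take the angle $\varepsilon$ by which four periods rotate the neighbourhood of the central orbit. The normal form of the fourth iterate is generated by

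$$K(z;\varepsilon,a,b)=\varepsilon I+aI^2+bI^2\cos4\Phi ,\tag{1}$$

where $p=\sqrt{2I}\cos\Phi$ and $q=\sqrt{2I}\sin\Phi$, and the constants $a,b$ refer to $\varepsilon=0$. We assume that the bifurcation is generic, $b(a^2-b^2)\ne0$. The quantum normal form contains an additional constant $\hbar^2c$. It is given by equation (A1) in terms of the cubic Taylor coefficients of $H$, and it vanishes if they do.

The central orbit has the label $j=0$. The two satellites, real or complex, have the labels $j=1,2$, and upper signs refer to $j=1$. Let $S_j$ and $M_j$ be the action and the monodromy matrix over four periods, with $\operatorname{Tr}M_j=2\cos\theta_j$. Then

$$\theta_j=\Omega_j\varepsilon\,(1+O(\varepsilon)),\qquad \Omega_0=1,\qquad \Omega_{1,2}^2=\mp\frac{8b}{a\pm b}.\tag{2}$$

For the $l$-th repetition we introduce

$$h=l\hbar,\qquad \eta=l\varepsilon,\qquad \eta_*=\frac{2\pi}{\max\{|\Omega_j|:\Omega_j\text{ real}\}} .$$

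For large $l$, the first further bifurcation of one of the three orbits occurs at $|\eta|\approx\eta_*$.

The contribution of the three orbits is defined by a cutoff, which has to shrink with $l$ in order to exclude other orbits of period $4l$. Let $w=\sqrt l\,(z-z_0)$, where $z_0$ is the central fixed point. Let $\chi(w)$ be equal to one within a distance $\rho$ of the real points of the three orbits and zero beyond $2\rho$, with all derivatives bounded uniformly in $l$ and $\varepsilon$. If $X_l$ is the Weyl operator with this symbol, the contribution is

$$C_l=\operatorname{Tr}(F^{4l}X_l).$$

Its approximation of order $N$ is

$$C_l^{(N)}=\frac{(-1)^le^{ilS_0/\hbar}}{h}\int_0^\infty\! dI\,\sum_{k=0}^{N-1}h^kG_k(I)\;\mathrm J_0\!\Big(\frac{\tilde bI^2}{h}\Big)\exp\Big[-\frac ih(\eta I+\tilde aI^2)\Big].\tag{3}$$

Here $\mathrm J_0$ is the Bessel function, and the integral is defined with a factor $e^{-\delta I}$, $\delta\downarrow0$. Each $G_k$ is a polynomial of degree at most two. The phase and $G_0$ are fixed by the orbits:

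$$\tilde a\pm\tilde b=\frac{\varepsilon^2}{4(S_{1,2}-S_0)},\qquad G_0(\tilde I_j)=\frac{\tilde\Omega_j\,\eta}{2\sin(l\theta_j/2)},\tag{4}$$

where $\tilde I_0=0$, $\tilde I_{1,2}=-\eta/[2(\tilde a\pm\tilde b)]$, and $\tilde\Omega_j$ is given by (2) with $\tilde a,\tilde b$. At $\varepsilon=0$ the limits are taken. After a rescaling of the integration variable, $C^{(1)}_l$ is the approximation of [5] for maps.

The polynomials $G_k$ with $k\ge1$ depend only on $a,b,c$ and $\eta$, and follow from the recursion in appendix A.6. To write down the first of them, let $I_j$ be the points $\tilde I_j$ with $a,b$ in place of $\tilde a,\tilde b$, and put

$$\vartheta_j=\Omega_j\eta,\qquad g(\vartheta)=\frac{\vartheta/2}{\sin(\vartheta/2)} .$$

Define $\Gamma(I)=\gamma_0+\gamma_1I+\gamma_2I^2$ by $\Gamma(I_j)=g(\vartheta_j)$. Then

$$G_1(I_j)=i\left[\frac{\gamma_1+\gamma_2I_j}{\eta}+\kappa_j\Big(g''(\vartheta_j)-\frac{2g'(\vartheta_j)}{\vartheta_j}\Big)-(c+d_j)\,g(\vartheta_j)\right],\tag{5}$$

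with

$$\kappa_0=a,\qquad \kappa_{1,2}=-2a\pm6b,\qquad d_0=\frac a4,\qquad d_{1,2}=\frac{-a\pm b}4 .\tag{6}$$

The coefficients of all $G_k$ with $k\ge1$ are analytic for $|\eta|<\eta_*$, including $\eta=0$.

**Theorem.** *Fix $\eta_1<\eta_*$ and a sufficiently small $\rho$. There is an $\varepsilon_0>0$, and for each $N\ge1$ a constant $D_N$, such that*

$$\big|C_l-C_l^{(N)}\big|\le D_N\,\frac{\hbar+(l\hbar)^N}{\sqrt{l\hbar}+l|\varepsilon|}\tag{7}$$

*for all $l\ge1$ with $l\hbar\le1$ and all $|\varepsilon|\le\min(\varepsilon_0,\eta_1/l)$.*

The factor $(\sqrt h+|\eta|)^{-1}$ is the size of the contribution itself: $h^{-1/2}$ at the bifurcation and $|\eta|^{-1}$ for isolated orbits. We measure relative errors against it.

For $N=1$ the theorem gives a relative error $O(l\hbar)$ for the formula of [5]. The explicit correction (5) reduces this to $O(\hbar+l^2\hbar^2)$, which is $O(\hbar)$ for $l\le\hbar^{-1/2}$. With $N\ge1/\delta$ the relative error is $O(\hbar)$ for all $l\le\hbar^{-1+\delta}$. No diffraction integrals beyond the three of [5] are needed.

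## 3 Limits of validity

We first consider $\varepsilon=0$. The term of (3) with constant amplitude one is, apart from its phase factor,

$$\frac1{4\sqrt{\pi h}}\int_0^{2\pi}\frac{d\Phi}{\sqrt{i(a+b\cos4\Phi)}} .$$

It is nonzero, because the integrand has positive real part. The values (5) are even in $\eta$ and the $I_j$ are odd, so $G_1$ has no linear term at $\eta=0$. Its constant term is $i(a/2-c)$ by appendix B. The theorem with $N=2$ therefore gives, for small $l\hbar$,

$$C_l=C_l^{(1)}\Big[1+i\Big(\frac a2-c\Big)l\hbar+O(\hbar+l^2\hbar^2)\Big].\tag{8}$$

The leading error of the uncorrected formula is thus a phase which grows linearly with the repetition number.

This phase vanishes if $c=a/2$, but the order $l\hbar$ is sharp in every case. More precisely, for small $\tau$ and $\hbar\to0$, *the largest relative error of $C_l^{(1)}$ over all $l\le\tau/\hbar$ and all allowed $\varepsilon$ lies between two positive multiples of $\tau$.*

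The upper bound is (7). For the lower bound, note that $\kappa_1-\kappa_2=12b\neq0$, so one of the satellites has $\kappa_j\ne0$. As a function of complex $\eta$, its value (5) has a third-order pole at $\vartheta_j=2\pi$, which comes from $g''$ alone. Hence $G_1(I_j)$ does not vanish identically. We fix an $\eta\neq0$ in the allowed range at which this value is nonzero and the satellite is real.

Now let $l\to\infty$ with $h$ fixed. The theorem with $N=2$ and stationary phase give

$$\big|C_l-C_l^{(1)}\big|\to h\,\Big|\sum_j\sigma_jG_1(I_j)\,e^{-iK_j/h}\Big|+O(h^2).$$

The sum runs over the real orbits, and the $\sigma_j$ are nonzero constants. The critical values $K_0=0$ and $K_{1,2}=-\eta^2/[4(a\pm b)]$ are distinct. The mean square of the sum over $1/\tau\le1/h\le2/\tau$ therefore tends to a positive constant as $\tau\to0$. Some $h\in[\tau/2,\tau]$ then gives an error of order $\tau$, as claimed.

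The theorem also shows when other bifurcations interfere. The three orbits need a joint treatment for $|\varepsilon|\lesssim\sqrt{\hbar/l}$, while their next bifurcation lies at $|\varepsilon|\approx\eta_*/l$. The ratio of the two scales is of order $\sqrt{l\hbar}$, so they stay apart until the Heisenberg time.

Finally, the symbol $\chi$ may be multiplied by an analytic observable. This changes only the initial amplitude in appendix A.2. The case $N=1$ of (7) still holds if $G_0(\tilde I_j)$ is multiplied by the mean of the observable over the points of orbit $j$. With the return time as observable, one obtains the form that [5] gives for the spectral density of autonomous systems. The reduction of a flow to its quantum Poincaré map is known for bounded times [20]. We have not estimated its error at long times, so the theorem is claimed for maps only.

## 4 Conclusions

For a generic period quadrupling, the expansion parameter of the joint contribution is $l\hbar$. The approximation of [5] is uniformly accurate precisely as long as $l\hbar\to0$. The corrections in (3) keep the accuracy of a single repetition up to $l=\hbar^{-1+\delta}$, over the range $|l\varepsilon|\le\eta_1<\eta_*$. Apart from the data of one traversal of the three orbits, they require only the constant $c$.

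For $l\hbar$ of order one the cutoff region contains a bounded number of quantum states, and the expansion has no small parameter. We have not treated this regime, the passage through $|\eta|=\eta_*$, or the other types of bifurcation. The theorem concerns one group of orbits, and does not estimate the remainder of $\operatorname{Tr}F^{4l}$.

## Appendix A: Derivation of the uniform approximation

We use Egorov's theorem, the WKB construction and stationary phase in their standard forms, in which the remainders are bounded by finitely many seminorms of the symbols [21]. Assumption (i) guarantees a unitary propagator that preserves the Schwartz space [22]. Constants may depend on $N$, but never on $l$, $h$ or $\varepsilon$.

### A.1 Normal form and change of scale

We move the origin to the central orbit, which splits off the phase $e^{ilS_0/\hbar}$. A periodic linear canonical transformation then gives $H=(\omega_0+\varepsilon/4)I+O(z^3)$. Here $\omega_0$ is an odd multiple of $\pi/2$, chosen modulo $4\pi$ so that the transformation is also periodic on wave functions. Both steps act exactly on Weyl symbols.

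Give $q,p$ the weight one and $\varepsilon,\hbar$ the weight two. We treat the weights 3, 4 and 5 in turn by conjugation with $\exp(i\hat W(t)/\hbar)$. The symbol $W$ is periodic in $t$ and compactly supported in $z$, and near $z=0$ it is a polynomial of the given weight.

The conjugation subtracts $\partial_tW+\{W,\omega_0I\}$ from the terms of that weight. On terms proportional to $e^{im\Phi+2\pi int}$ this operator is multiplication by $i(2\pi n+m\omega_0)$, which can vanish only if $4$ divides $m$. The weights 3 and 5 are therefore removed completely. The remaining terms of weight 4 are stationary in the frame that rotates with frequency $\omega_0$. In this frame, after a fixed rotation, the Hamiltonian is

$$\tfrac14\big[K(z;\varepsilon,a,b)+\hbar^2c+\text{terms of weight}\ge6\big].$$

By Egorov's theorem its symbol has an expansion in $\hbar^2$. The terms are analytic near the origin, and the remainders are bounded with all derivatives.

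The constant $c$ arises from the term $(i/2\hbar)[\hat W,\hat H_3]$. Here $H_3$ is the cubic part of $H$ at $\varepsilon=0$, and $W$ is the periodic solution of $\partial_tW+\{W,\omega_0I\}=H_3$. The third-order term of the Moyal bracket gives

$$c=\frac1{12}\int_0^1\!dt\,\big(W_{qqq}H_{3,ppp}-3W_{qqp}H_{3,qpp}+3W_{qpp}H_{3,qqp}-W_{ppp}H_{3,qqq}\big).\tag{A1}$$

After $4l$ periods the rotating frame contributes the factor $\exp(-4il\omega_0\hat I/\hbar)=(-1)^l$.

Now put $w=(x,y)=\sqrt l\,z$ and $t=4ls$. Then $[\hat x,\hat y]=ih$, and the Schrödinger equation becomes $ih\partial_s\psi=\hat k\psi$ for $0\le s\le1$. A term of weight $n$ acquires the factor $l^{2-n/2}$, so that

$$k(w,s)=K(w;\eta,a,b)+h^2c+l^{-1}R(w,s).\tag{A2}$$

By Taylor's theorem all $w$-derivatives of $R$ are $O((1+|w|)^6)$, uniformly for $h\le1$ and $|\eta|\le\eta_1$. The terms of its expansion in $h^2$ are holomorphic and uniformly bounded in a fixed neighbourhood of $w=0$, $\eta=0$. Its $h$-independent part has weight at least six, where $w$ has weight one and $\eta$ weight two. The function $R$ oscillates rapidly in $s$, but no $s$-derivative of it will be needed.

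We call the case $R=0$ *the model*. In the model $K$ may be cut off outside a large disc, which affects none of the series below.

In the scaled variables the conjugations are generated by $lW(w/\sqrt l)$, whose derivatives of order two and higher are bounded uniformly in $l$. Egorov's theorem thus turns $X_l$ into a cutoff $\hat\chi'$ of the same kind, with the two radii changed by bounded factors. If $V$ is the propagator of (A2) from $s=0$ to $s=1$, then

$$C_l=(-1)^le^{ilS_0/\hbar}\operatorname{Tr}(V\hat\chi')+O(h^\infty).$$

### A.2 The trace integral

Until A.7 we assume $|\eta|\le\eta_0$ with $\eta_0$ small. Let $k_0$ be the $h$-independent part of $k$. Since it has weight at least four, its flow for $0\le s\le1$ is close to the identity on a small complex polydisc that does not depend on $l$. On this polydisc the problem

$$\partial_s\varphi+k_0(x,\partial_x\varphi,s)=0,\qquad\varphi|_{s=0}=xy$$

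has a bounded holomorphic solution.

The WKB construction represents the kernel of $V\hat\chi'$ as

$$\frac1{2\pi h}\int dy\,A(x,y)\,e^{i(\varphi(x,y)-x'y)/h},\qquad A=\sum_kh^kA_k .$$

Each $A_k$ solves a linear ordinary differential equation along the trajectories, which contains only $w$-derivatives of $k$. With sufficiently many terms, the residual in the Schrödinger equation is smaller in trace norm than any given power of $h$, uniformly in $l$ and $s$. Duhamel's formula and unitarity transfer this bound to $V\hat\chi'$. Hence, to any order in $h$,

$$\operatorname{Tr}(V\hat\chi')=\frac1{2\pi h}\int d^2w\,A(w)\,e^{-if(w)/h},\qquad f=xy-\varphi|_{s=1}.\tag{A3}$$

Iterating the Hamilton–Jacobi equation shows that $f=K+(\text{terms of weight}\ge6)$.

Where the cutoff equals one, the $A_k$ coincide with the holomorphic solutions for the initial amplitude one, and $A_0=\varphi_{xy}^{1/2}$. These functions and $f$ are uniformly bounded on a fixed polydisc. By Gronwall's inequality they differ from those of the model by $O(1/l)$.

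The gradient of the quartic part of $K$ vanishes only at the origin. For small $\eta_0$, the gradient of $f$ is therefore bounded below wherever the cutoff varies. At a cost $O(h^\infty)$ we may replace $A$ by its holomorphic version, multiplied by any fixed small cutoff that equals one near the origin.

### A.3 Division by the gradient

With $\alpha=a+b$ and $\beta=a-3b$,

$$K=\tfrac12\eta(x^2+y^2)+\tfrac14\alpha(x^4+y^4)+\tfrac12\beta x^2y^2 .$$

Genericity means $\alpha\ne0$ and $\alpha^2\ne\beta^2$. Let $\mathcal B$ be the Banach algebra of series $\sum\psi_{mnk}x^my^n\eta^k$ with the norm $\sum|\psi_{mnk}|r^{m+n}\eta_0^k$. Let $\mathcal P$ be the subspace with $m,n\le2$.

For $\eta_0\le\sigma r^2$ with $\sigma$ small, every $\psi\in\mathcal B$ can be written as

$$\psi=P+v\cdot\nabla K,\qquad P\in\mathcal P,\quad v\in\mathcal B^2,\tag{A4}$$

where $(P,v)$ is a bounded linear function of $\psi$. If $\psi$ has weight at least $n$, then $P$ and $v$ have weights at least $n$ and $n-3$.

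To prove this we use homogeneity to set $r=1$, and first omit the term of $K$ that contains $\eta$. Modulo the two derivatives of $K$ we then have $x^3\equiv-(\beta/\alpha)xy^2$ and $y^3\equiv-(\beta/\alpha)x^2y$. It follows that $x^3y\equiv(\beta/\alpha)^2x^3y$, so that $x^3y\equiv xy^3\equiv0$. Thus every monomial of degree at most four reduces to $\mathcal P$, and every monomial of degree five reduces to zero.

Each higher monomial is a multiple of one of degree five, which gives a division that is bounded in our norm. The omitted term adds $\eta\,v\cdot w$, of norm $O(\sigma)\|v\|$, and is absorbed by a Neumann series. The same series absorbs small $\eta$-dependent changes of $a$ and $b$.

### A.4 Mapping onto the normal form

We look for $P\in\mathcal P$ and $v\in\mathcal B^2$ with

$$(K+P)(w+v(w))=f(w).\tag{A5}$$

The left-hand side is a polynomial map of $(P,v)$ with linear part $P+v\cdot\nabla K$. Let $(P,v)$ be obtained from an unknown $\psi$ by (A4). Then (A5) reads $\psi+Q(\psi)=f-K$, where $Q$ vanishes to second order.

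After scaling $r$ to one, $f-K$ has norm $O(r^2)$, uniformly in $l$. For small $r$ the contraction principle gives a solution $\psi$ of weight at least six, which is real for real arguments and Lipschitz in $f$. The map $w\mapsto w+v$ is close to the identity, and is invertible on a smaller fixed polydisc.

The function $f$ need not have fourfold symmetry. We now show that $P$ nevertheless does. Put $w=\sqrt\eta\,u$ and divide by $\eta^2$. Then $K+P$ becomes $K(u;1,a,b)$ plus a combination of the nine monomials of $\mathcal P$, with coefficients $O(\eta)$. The function $K(u;1,a,b)$ has nine nondegenerate complex critical points: the origin, four on the axes and four on the diagonals.

The derivative of the nine critical values with respect to the nine coefficients is the matrix of the monomials at these points. This matrix is invertible, because the reduction in A.3 shows that every polynomial agrees at the critical points with a combination of these monomials. For small $\eta$ the critical values therefore determine $P$.

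The critical points of $f$ are fixed points of the $4l$-th iterate. For $l=1$ we obtain nine fixed points of the fourth iterate. They are fixed by all its powers, so after scaling they are the nine critical points for every $l$. To leading order, one period acts as a rotation by $\pm\pi/2$. Hence the four points near the axes form one orbit, and the four near the diagonals form another.

On orbit $j$ the critical value of $f$ is $-l^2(S_j-S_0)$. The critical values are thus invariant under the symmetry group of the square, which preserves $K$ and $\mathcal P$. By the uniqueness just shown, $P$ is invariant for small $\eta$, and by analyticity for all $|\eta|\le\eta_0$.

Consequently $P$ is a combination of $1$, $x^2+y^2$ and $x^2y^2$, and the constant vanishes since $f(0)=0$. A dilation by a factor $1+O(\eta)$ restores the coefficient $\eta$ of the quadratic term. We obtain coordinates $Z$ in which

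$$f=\tilde K(Z):=K(Z;\eta,\tilde a,\tilde b).$$

The critical values of $\tilde K$ are $0$ and $-\eta^2/[4(\tilde a\pm\tilde b)]$, which gives the first equation in (4). In the model the critical points are equilibria, and so $\tilde a=a$ and $\tilde b=b$.

### A.5 The amplitude

In the coordinates $Z$ the amplitude of (A3), including the Jacobian, is $\sum_kh^kB_k$ times a radial cutoff. The $B_k$ are holomorphic and uniformly bounded. We may average them over the symmetry group of the square without changing the integral.

We divide $B_0$ by $\nabla\tilde K$ as in (A4) and average the resulting identity. Its polynomial part is then a combination of $1$, $I$ and $x^2y^2$, where now $Z=(x,y)$. The identity

$$\tfrac12Z\cdot\nabla\tilde K=\eta I+2(\tilde a+\tilde b)I^2-4\tilde b\,x^2y^2$$

eliminates $x^2y^2$, because $\tilde b\ne0$. Thus $B_0=G_0(I)+v\cdot\nabla\tilde K$ with a quadratic polynomial $G_0$.

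An integration by parts replaces the last term by $-ih\,\nabla\!\cdot v$, up to $O(h^\infty)$ from the cutoff. We add this to $hB_1$ and repeat. Each derivative costs a small decrease of $r$. For any number of steps we can keep $r$ above half its initial value, so $\eta_0$ does not depend on $N$. The result is an amplitude $\sum_kh^kG_{k,l}(I)$ with $G_{0,l}=G_0$, and a uniformly bounded remainder of any desired order in $h$.

Outside a fixed small disc $|\nabla\tilde K|\ge\text{const}\,|Z|^3$, so the cutoff can be removed at a cost $O(h^\infty)$. The integration over $\Phi$ then produces the Bessel function in (3).

At a critical point, differentiation of the generating function gives $\det f''=\varphi_{xy}\,(2-\operatorname{Tr}M_j^l)$. The squared Jacobian there is $\det\tilde K''/\det f''$, and $\det\tilde K''=\tilde\Omega_j^2\eta^2$. Therefore

$$G_0(\tilde I_j)^2=\frac{\tilde\Omega_j^2\eta^2}{4\sin^2(l\theta_j/2)} .$$

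Since $B_0=1+O(\eta)$ at these points, the sign is the one in (4). The case $l=1$ also proves (2).

We define $G_k$, $k\ge1$, as the polynomials that this construction yields for the model, whose leading polynomial is $\Gamma$. Every step is Lipschitz in $f$ and the $A_k$. Hence the coefficients of $G_{k,l}-G_k$ are $O(1/l)$, and those of $h^k(G_{k,l}-G_k)$ are $O(\hbar)$.

It remains to bound the integrals. By scaling,

$$\frac1{2\pi h}\int d^2Z\,I^me^{-i\tilde K/h}=h^{(m-1)/2}\,\Psi_m(\eta/\sqrt h),\qquad m=0,1,2 .$$

The function $\Psi_m(\lambda)$ is continuous, and stationary phase shows that it is $O(|\lambda|^{m-1})$ for large $|\lambda|$. Both statements are uniform for $\tilde a,\tilde b$ near $a,b$. All three integrals are thus $O((\sqrt h+|\eta|)^{-1})$, which proves (7) for $|\eta|\le\eta_0$.

### A.6 Recursion for the corrections

Suppose that the critical point $j$ of $K$ is real and elliptic, and choose the sign of $\vartheta_j$ as that of the Hessian. Perturbation theory about this point gives the levels of $\hat K+h^2c$ as a series

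$$E_{jn}=K_j+\vartheta_jh\,\nu+h^2(\kappa_j\nu^2+c+d_j)+\dots,\qquad \nu=n+\tfrac12,\tag{A6}$$

in which each order is a polynomial in $\nu$. We use the following known result [11,12]. For $\vartheta_j\notin2\pi\mathbb Z$, the contribution of the point to the trace of the propagator is $\sum_n\exp(-iE_{jn}/h)$. Here the terms of (A6) beyond the harmonic one are expanded in $h$, and the sums are evaluated by

$$\sum_{n\ge0}\nu^me^{-i\vartheta\nu}=(i\partial_\vartheta)^m\frac{1}{2i\sin(\vartheta/2)} .$$

Since the three critical values are distinct, comparison with A.5 gives, as an identity of series in $h$,

$$\frac1{2\pi h}\int_{(j)}d^2w\,\big(\Gamma+hG_1+h^2G_2+\dots\big)\,e^{-iK/h}=\sum_ne^{-iE_{jn}/h}.\tag{A7}$$

The left-hand side denotes the stationary-phase series at one point of orbit $j$.

The construction of the $G_k$ is holomorphic in complex $a,b$ with $b(a^2-b^2)\ne0$, and this set is connected. For each $j$ there is an open set of real $(a,b,\eta)$ on which point $j$ is real and elliptic. By analytic continuation, (A7) therefore holds also for unstable and complex points.

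The value $G_k(I_j)$ enters the order $h^k$ of (A7) with the factor $1/(i\vartheta_j)$. So (A7) determines the $G_k$ recursively. For $\eta\ne0$ the solution can be singular only where some $\sin(\vartheta_j/2)$ vanishes, and at $\eta=0$ it is regular by A.5. This defines the $G_k$ analytically for all $|\eta|<\eta_*$.

### A.7 Larger distances from the bifurcation

Let $\eta_0\le|\eta|\le\eta_1$. Then $l\ge\eta_0/\varepsilon_0$, which is as large as we please if $\varepsilon_0$ is small. Since $\eta_1<\eta_*$, the real points of the three orbits are nondegenerate fixed points, uniformly in $l$ and $\eta$.

For small $\rho$ the support of the cutoff contains no other fixed point. This follows from A.4 when $|\eta|$ is below a bound independent of $\rho$, and from nondegeneracy above that bound. We can thus choose first $\rho$, then $\eta_0$, and then $\varepsilon_0$.

We split $0\le s\le1$ into a fixed number of short steps and apply the WKB construction to each. The trace becomes an oscillatory integral of fixed dimension with nondegenerate stationary points. Its phase and amplitude differ from those of the model by $O(1/l)$, with all derivatives. It is therefore a sum of stationary-phase series, with the exact actions and Gutzwiller amplitudes. The Maslov phases are those of the model, and the higher coefficients differ from those of the model by $O(1/l)$.

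For the model these series are analytic in $\eta$ on $0<|\eta|<\eta_*$. They agree with the left-hand side of (A7) for small $|\eta|$, and hence throughout.

Finally we apply stationary phase to (3). By (4), it has the exact actions and leading amplitudes. The differences $\tilde a-a$, $\tilde b-b$ and $G_0-\Gamma$ are $O(1/l)$. So its coefficients of order $h,\dots,h^{N-1}$ also differ from those of the model by $O(1/l)$. It follows that $C_l-C_l^{(N)}=O(h/l+h^N)$, which completes the proof of (7).

## Appendix B: The first correction

We first compute the constants in (A6). At the origin, the Weyl operator of $I^2$ is $\hat I^2+h^2/4$, and the term with $\cos4\Phi$ has no diagonal elements. This gives $\kappa_0=a$ and $d_0=a/4$.

For orbit 1 put $x=x_0+\xi$ with $x_0^2=-\eta/\alpha$. Then

$$K=K_1+\tfrac12(k_1\xi^2+k_2y^2)+x_0(\alpha\xi^3+\beta\xi y^2)+\tfrac14\alpha(\xi^4+y^4)+\tfrac12\beta\xi^2y^2,$$

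where $k_1=-2\eta$ and $k_2=4b\eta/\alpha$. We substitute $\xi=\mu X$ and $y=Y/\mu$ with $\mu^4=-2b/\alpha$. The quadratic part becomes $\vartheta_1(X^2+Y^2)/2$. The cubic part becomes $u_1X^3+u_2XY^2$, with $u_1=\alpha x_0\mu^3$ and $u_2=\beta x_0/\mu$.

In first order, the quartic part shifts the levels by

$$h^2\big(\nu^2+\tfrac14\big)\Big[\frac{3\alpha}8(\mu^4+\mu^{-4})+\frac\beta4\Big]=-h^2\big(\nu^2+\tfrac14\big)\frac{3a^2+2ab+27b^2}{16b}.$$

In second order, the cubic part shifts them by

$$-\frac{h^2}{8\vartheta_1}\Big[(3u_1+u_2)^2\big(3\nu^2+\tfrac14\big)+(u_1-u_2)^2\big(3\nu^2+\tfrac54\big)\Big],$$

where

$$\frac{(3u_1+u_2)^2}{\vartheta_1}=-\frac{(a-9b)^2}{4b},\qquad\frac{(u_1-u_2)^2}{\vartheta_1}=-\frac{(a-b)^2}{4b}.$$

The sum of the two shifts is $h^2[(6b-2a)\nu^2+(b-a)/4]$. A rotation by $\pi/4$ changes the sign of $b$ and gives orbit 2. This proves (6).

The right-hand side of (A7), without the factor $e^{-iK_j/h}/(i\vartheta_j)$, is now

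$$g+ih\Big[\kappa_j\Big(g''-\frac{2g'}{\vartheta_j}+\frac{2g}{\vartheta_j^2}\Big)-(c+d_j)g\Big]+O(h^2).\tag{B1}$$

On the left-hand side we use action-angle variables about the critical point, so that $K=K_j+\vartheta_j\mathcal A+\kappa_j\mathcal A^2+\dots$. We need the angular mean of $\Gamma$ to first order in $e=K-K_j$. Near orbit 1,

$$\langle\xi^2\rangle=\frac e{k_1},\qquad\langle y^2\rangle=\frac e{k_2},\qquad\langle\xi\rangle=-\frac{x_0}{k_1}\big(3\alpha\langle\xi^2\rangle+\beta\langle y^2\rangle\big).$$

It follows that $\langle I-I_j\rangle=e/\eta$ and $\langle(I-I_j)^2\rangle=-I_je/\eta$. These relations also hold for $j=0$ and $j=2$. Hence

$$\langle\Gamma\rangle=g(\vartheta_j)+(\gamma_1+\gamma_2I_j)\frac e\eta+O(e^2).$$

The integration over $\mathcal A$ gives, without the same factor as before,

$$g+h\Big[G_1(I_j)-i\,\frac{\gamma_1+\gamma_2I_j}{\eta}+\frac{2i\kappa_jg}{\vartheta_j^2}\Big]+O(h^2).$$

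Equating this to (B1) yields (5).

As $\eta\to0$, the expansion $g=1+\vartheta^2/24+\dots$ gives

$$\frac{\gamma_1}\eta\to\frac{5a}6,\qquad\gamma_2\to\frac32(a^2-b^2),\qquad g''-\frac{2g'}\vartheta\to-\frac1{12}.$$

All three values in (5) then tend to $i(a/2-c)$, the constant used in (8). Their agreement is required by the regularity of $G_1$ at $\eta=0$, and is an independent check of (6).
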